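\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}
\title[Khovanov-Rozansky homology and concordance]{Knots with the same Khovanov-Rozansky homology and independent concordance classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lobb showed that infinitely many of Kanenobu's ribbon knots share their $sl(n)$ and HOMFLY homologies. We construct infinitely many hyperbolic knots which share these homologies and are linearly independent in the topological concordance group. Their $sl(n)$ complexes agree over the integers and for the universal potential. The construction rests on a theorem that moves a full twist from one site of a link to another, with no ribbon hypothesis. For any number of sites, this move and nugatory twisting account for all periods of the homology.
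\end{abstract}

\maketitle

\section{Context and results}
We begin by stating our results and comparing them with earlier work. They are proved in the second section. The third section treats any number of twist sites and gives a converse.

\subsection{Infinite families of knots}

Kanenobu \cite{Kan} introduced ribbon knots $K_{p,q}$, with $p$ and $q$ half-twists in two regions, and found among them infinitely many with the same HOMFLY polynomial. The homologies of Khovanov and Rozansky \cite{KR} do no better on these knots.

\begin{theorem}[Lobb \cite{L1}]\label{lobb}
If $p+q=r+s$ and $pq\equiv rs \pmod 2$, then $K_{p,q}$ and $K_{r,s}$ have the same $sl(n)$ homology over $\C$ (unreduced, reduced, or equivariant with potential $x^{n+1}-(n+1)ax$) and the same reduced HOMFLY homology.
\end{theorem}

Watson \cite{Wat} had treated integral Khovanov homology. Hedden and Watson \cite{HW} record that odd Khovanov homology and knot Floer homology also fail to separate an infinite family of Kanenobu knots. Lobb's proof shows that twisting the band of a ribbon knot with one band fixes one summand of the homology and shifts the other. Wang \cite{Wang} proved this for the Khovanov homology of any band sum of a split link.

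These methods stay within one concordance class, because a band sum is concordant to the connected sum \cite{Miy}. One may therefore ask whether the homologies of a knot determine its concordance class up to finitely many possibilities. We show that they do not even confine it to a subgroup of finite rank.

For $n\geq2$ put
\[ R=\Z[a_1,\dots,a_n],\qquad P(x)=x^n+a_1x^{n-1}+\dots+a_n,\qquad A=R[x]/P(x), \]
with $\deg x=2$ and $\deg a_i=2i$. For an oriented link $L$ with a basepoint, let $C_n(L)$ be the integral equivariant Khovanov-Rozansky complex, defined by foams \cite{RW,ETW}. We regard it as a complex of graded $A$-modules up to homotopy equivalence, with $x$ acting at the basepoint. Base change gives the unreduced, reduced, equivariant and deformed $sl(n)$ homologies with any coefficients. For the comparison with matrix factorizations see \cite{QR,RoW}.

\begin{theorem}\label{main}
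There are hyperbolic knots $K_1,K_2,\dots$ such that
\begin{enumerate}
\item $C_n(K_i)\simeq C_n(K_j)$ for all $i,j$ and all $n\geq2$, and
\item the $K_i$ are linearly independent in the topological concordance group, and hence in the smooth one.
\end{enumerate}
They may be chosen to have the same bigraded knot Floer homology $\widehat{HFK}(\,\cdot\,;\Q)$ as well.
\end{theorem}

\begin{corollary}\label{classes}
The $K_i$ have the same reduced HOMFLY homology. Every smooth concordance class contains a knot which shares all the complexes $C_n$, and its reduced HOMFLY homology, with an infinite linearly independent family. For the trivial class this knot may be taken to be ribbon.
\end{corollary}

\subsection{Equivalent twist sites}

A \emph{twist site} of $L$ is a ball, missing the basepoint, that meets $L$ in the tangle $Z$ of two vertical and oppositely oriented arcs. We may add $p\in\Z$ full twists there, with positive crossings when $p>0$. We may also \emph{cut} the site, replacing $Z$ by the crossingless tangle $V$ with a top arc and a bottom arc; we record this as $p=\infty$. Disjoint sites $B_1,\dots,B_m$ thus give links $L(p_1,\dots,p_m)$.

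Let $c_i\subset\partial B_i$ be the equator separating the top endpoints from the bottom ones, and let $N_i$ be its normal closure in
\[ \pi=\pi_1\big(S^3\setminus(L\cup B_1\cup\dots\cup B_m)\big). \]
Cutting site $i$ and forgetting its ball replaces $\pi$ by $\pi/N_i$. Twisting is surgery on a copy $\gamma_i$ of $c_i$ pushed into $B_i$.

\begin{definition}
Site $i$ is \emph{nugatory} if $N_i=1$. Sites $i$ and $j$ are \emph{equivalent} if $N_i=N_j$, that is, if cutting either one makes the other nugatory.
\end{definition}

\begin{theorem}\label{exchange}
If $L$ is a link with two equivalent twist sites, then
\[ C_n(L(p+1,q))\simeq C_n(L(p,q+1))\quad\text{for all } p,q\in\Z \text{ and } n\geq2. \]
\end{theorem}

Theorem \ref{periods} will show that the hypothesis is necessary. A special case is the integral and universal form of the isomorphism behind Theorem \ref{lobb}.

\begin{corollary}\label{kanenobu}
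The Kanenobu knots satisfy $C_n(K_{p+2,q})\simeq C_n(K_{p,q+2})$ for all $p,q,n$.
\end{corollary}

The twist complexes used below are Krasner's \cite{Kra}, and the maps $F,G$ between them and their cones are Lobb's \cite{L2}. Treating these maps as homogeneous coordinates is in the spirit of Elias and Hogancamp \cite{EH}. Their ratio is an operator of the kind introduced by Eisenbud \cite{Eis}. For $n=2$, Ito and Yoshida \cite{IY} studied the cone of the crossing change map, and Lipshitz and Sarkar \cite{LS} related basepoint actions to splitting spheres. Brunnian constructions of finite families with equal homologies appear in \cite{L2}. Our concordance obstruction is that of Casson and Gordon \cite{CG}, approached through twisted polynomials as in \cite{KL,HKL}.

\section{Proofs}
We deduce the applications first and finish with Theorem \ref{exchange}.

\begin{proof}[Proof of Corollaries \ref{classes} and \ref{kanenobu}]
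By \cite[Theorem 1]{Ras}, the reduced $sl(n)$ homologies of a knot for large $n$ determine its reduced HOMFLY homology. Connected sum corresponds to tensor product over $A$, by Proposition \ref{local}(2) below. So for any knot $J$ the knots $J\#(-K_1)\#K_i$ have the same complexes. The first is concordant to $J$, and is ribbon if $J$ is trivial. For large $i_0$, the rational span of $J\#(-K_1)$ meets that of $\{K_i\}_{i>i_0}$ trivially. The knots with $i>i_0$ are then independent.

Cutting either twist region of $K_{p,q}$ gives the two-component unlink, however the other region is twisted \cite{L1}. The other site is then nugatory, for instance by the case $m=1$ of Theorem \ref{periods}. So Theorem \ref{exchange} applies.
\end{proof}

For Theorem \ref{main} we recall some facts about concordance. Let $X$ be the $3$-fold cyclic cover of the exterior of a knot $K$, let $\varepsilon:H_1(X)\to\Z$ be the natural surjection, and let $Y(K)$ be the branched cover. Put $\zeta=e^{2\pi i/5}$. A character $\chi:H_1(Y(K))\to\Z/5$ gives a local system $\rho=\zeta^\chi t^\varepsilon$ on $X$. The order $\Delta_\chi(K)$ of $H_1(X;\Q(\zeta)[t^{\pm1}])$ is nonzero, and it is the Reidemeister torsion up to units and a power of $t-1$ \cite{KL}.

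The signature of the Casson-Gordon invariant $\tau(K,\chi)\in W(\C(t))\otimes\Q$ is a step function on the unit circle. Write $j(K,\chi,\omega)$ for its jump at $\omega\ne1$.
\begin{itemize}
\item[(C1)] The jump is additive under connected sum \cite{Lit}. It changes sign when $K$ is replaced by $-K$, and is unchanged by deck transformations acting on $\chi$.
\item[(C2)] If $K$ is topologically slice, the linking form of $Y(K)$ has a deck-invariant metabolizer such that $\tau(K,\chi)=0$ for all $\chi$ vanishing on it \cite{CG,KL}.
\item[(C3)] The jump is zero if $\omega$ is not a root of $\Delta_\chi(K)$, and is nonzero if $\omega$ is a simple root.
\end{itemize}
For (C3), recall that an odd multiple of $\tau$ is, up to a constant form, the twisted intersection form of a $4$-manifold bounded by copies of the $3$-fold cover of the zero surgery. By duality this form is nonsingular at $\omega$ if $\omega$ is not a root. Its discriminant is $\Delta_\chi$ up to norms, units and powers of $t-1$ \cite{KL}, so it changes sign at a simple root.

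We also use the surgery formula, a consequence of the Mayer-Vietoris sequence and the multiplicativity of torsion \cite{Tur}. Suppose $X$ is $\rho$-acyclic, and take disjoint framed curves on which $\rho$ is trivial. The twisted $H_1$ of their complement is free on the meridians $\mu_a$. The longitudes are $\ell_a=\sum_b\Lambda_{ab}\mu_b$, where the \emph{linking matrix} $\Lambda$ is hermitian for the involution $\bar\zeta=\zeta^{-1}$, $\bar t=t^{-1}$. Surgery with slopes $\mu_a+n_a\ell_a$ multiplies the polynomial by
\[ \det\big(I+\operatorname{diag}(n_a)\Lambda\big). \]
Suppose instead that $\rho$ is a nontrivial power of $\zeta$ on a curve, and the slope is $\mu+n_a\ell$ with $5\mid n_a$. The old and new solid tori are then acyclic over $\Q(\zeta)(t)$, and their cores have the same holonomy. Such a surgery changes neither the polynomial nor the linking numbers of other curves.

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{exchange}]
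\emph{Step 1: a knot with two equivalent sites.}
Let $J$ be the knot $5_2$, with Alexander polynomial $\Delta(s)=2s-3+2s^{-1}$. It has unknotting number one. So there is a cylinder $D^2\times[0,3]$ meeting $J$ in two oppositely oriented vertical arcs, in which one full twist unknots $J$. Place sites $B_1,B_2$ at heights $1$ and $2$. The circles $\gamma_1,\gamma_2$ cobound a vertical annulus $\mathcal A$. Let $D_i$ be a horizontal disc at height $i$ that extends a little beyond $B_i$.

Base loops on $\partial D_1$, and let $c$ be the loop $\partial D_1$. Let $g$ be a positive meridian of $J$ that misses $\mathcal A$. Let $m$ be a positive meridian that enters $\mathcal A$ at height $3/2$, passes between the two strands, exits, and returns around the outside of $\mathcal A$. Put
\[ w=g\,m\,g\,c^e g\,m,\qquad b=wcw^{-1}, \]
where $e\in\{0,1\}$ will be chosen later. Join $\partial D_1$ to $\partial D_2$ by an embedded arc $\beta$ that follows $w$ and then a vertical segment, with interior missing $J$, the $B_i$ and the $D_i$. A thin neighbourhood $H$ of $\partial D_1\cup\beta\cup\partial D_2$ is a handlebody whose generators represent $c$ and $b$.

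There is a curve in $H$ representing $cbc^{-1}b^{-1}$ that bounds an embedded disc in each of the solid tori $H\cup N(D_i)$. To obtain it, view $H$ as a twice-punctured disc times an interval, and close up the third strand of the Borromean pure braid. Let $\eta$ be the image of this curve under $k$ full twists along a meridian disc of $\beta$, where $k\in\Z$ will also be chosen later. Then $\eta$ has the same properties. In particular it is unknotted in $S^3$.

Let $K$ be the image of $J$ after $+1$ surgery on $\eta$, with the sites $B_1,B_2$. If site $1$ is cut, $\eta$ bounds a disc missing the link and $B_2$, so the surgery has no effect. The curve $c_2$ is then freely homotopic to $\partial D_1$, which is trivial. The same holds with $1$ and $2$ exchanged, so the sites are equivalent. By Theorem \ref{exchange}, the knots $K(p,-p)$ all have the same complexes $C_n$.

They therefore have the same Alexander polynomial. It is $\Delta$, because $H$ lifts to the infinite cyclic cover and $\eta$ is null-homologous in $H$. For each of these knots, and for $J$, the group $H_1(Y)$ is thus a module of order $25$ over $\Z[s]/(s^2+s+1)$. Since $5$ is prime in this ring, $H_1(Y)\cong(\Z/5)^2$ and it has no proper nonzero invariant subgroup.

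\emph{Step 2: the twisted polynomials.}
From now on $p$ is a large multiple of $5$, and $X$ is the cover belonging to $J$. The cover belonging to $K(p,-p)$ is obtained by surgery on the lifts of $\gamma_1,\gamma_2,\eta$. Each character for $J$ extends over these surgeries, and this identifies the $25$ characters of the two knots.

The lifts of $\gamma_1$ generate $H_1(Y(J))$, since a surgery on $\gamma_1$ unknots $J$. Choose a character $\chi$ with values $0,1,-1$ on the three lifts. Then $\rho$ is trivial on one lift $\tilde{\mathcal A}$ of $\mathcal A$, with boundary $\tilde\gamma_1\cup\tilde\gamma_2$, and on all three lifts of $\eta$. The other four surgery curves may be ignored.

We compute the twisted intersection numbers of $\tilde{\mathcal A}$ with the lifts of $\eta$. Let $\alpha$ be the representation of the group of $J$ induced from $\rho$. It acts on the space with basis $1,s,s^2$ over $\Q(\zeta)(t)$, where $s^3=t$. A loop of linking number $l$ sends $s^a$ to a power of $\zeta$ times $s^{a+l}$. The matrix $\alpha(c)$ is diagonal with entries $1,\zeta^{\pm1},\zeta^{\mp1}$.

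Intersection with $\tilde{\mathcal A}$, suitably oriented, is a crossed homomorphism $\varphi$ on the group of $J\cup\gamma_1\cup\gamma_2$, with
\[ \varphi(c)=\varphi(g)=0,\qquad \varphi(m)=1-\alpha(m)1. \]
The numbers we want are, up to units, the coordinates of
\begin{equation}\label{fox}
\varphi(cbc^{-1}b^{-1})=(\alpha(c)-1)(1-\alpha(b))\varphi(w).
\end{equation}
Since $w$ has linking number $5$, the diagonal matrix $\alpha(b)$ fixes exactly the line of $s^2$. So $(\alpha(c)-1)(1-\alpha(b))$ is a nonzero constant $\kappa\in\Z[\zeta]$ times the projection to the line of $s$.

Now $\varphi(w)=\alpha(g)\varphi(m)+\alpha(gmgc^eg)\varphi(m)$ has one term in each of $s,s^2,s^4,s^5$. Hence two lifts of $\eta$ have intersection number zero with $\tilde{\mathcal A}$. The third lift $\tilde\eta$ has intersection number
\[ \delta=\kappa(1+\zeta^lt) \]
for some $l$, up to a unit. Changing $e$ changes $l$ by $\pm1$. We choose $e$ so that $5\nmid l$, and put $\omega_0=-\zeta^{-l}$.

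Let $\OO$ be the localization of $\Z[\zeta][t]$ at $\mm=(1-\zeta,1+t)$, with residue field $\F_5$. Its elements are regular at $t=\omega_0$, and its units are nonzero there. It is preserved by the involution and by the Galois group of $\Q(\zeta)$. In $\F_5[s]/(s^3+1)$ the elements $s-1$ and $\Delta$ are units, with $\Delta^{-1}=s^2-s$. So $X$ is acyclic modulo $\mm$, and hence over $\OO$. In particular the linking numbers lie in $\OO$.

The linking numbers involving a lift of $\eta$ lie in $\mm$. Indeed, modulo $\mm$ the local system is trivial on the lifts of $H$, where those curves bound. On the other hand, the self-linking of $\tilde\gamma_1$ is a unit. To see this, apply the surgery formula to the unknotting twist. It shows that the equivariant self-linking of $\gamma_1$ in the infinite cyclic cover is $\pm(\Delta^{-1}-1)$. The self-linking of $\tilde\gamma_1$ modulo $\mm$ is the coefficient of $1$ in its reduction $\pm(s^2-s-1)$.

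Perform the surgeries on the two lifts of $\eta$ other than $\tilde\eta$. Their determinant is $1$ modulo $\mm$, so the result is still acyclic over $\OO$, and the remaining linking numbers are unchanged modulo $\mm$. The annulus $\tilde{\mathcal A}$ shows that the longitudes of $\tilde\gamma_1$ and $\tilde\gamma_2$ differ by $\delta$ times the meridian of $\tilde\eta$. Thus the linking matrix of $\tilde\gamma_1,\tilde\gamma_2,\tilde\eta$ has the form
\[ \begin{pmatrix}\lambda&\lambda&u+\delta/2\\ \lambda&\lambda&u-\delta/2\\ \bar u+\bar\delta/2&\bar u-\bar\delta/2&\nu\end{pmatrix},\qquad \lambda\in\OO^\times,\quad u,\nu\in\OO. \]
The surgery coefficients $n_a$ are $p,-p,1$, up to a change of sign of $p$ that plays no role. The surgery formula gives
\begin{equation}\label{theta}
\Delta_\chi(K(p,-p))\doteq h\,\Theta_p,\qquad \Theta_p=1+\nu-p(\delta\bar u+u\bar\delta)+p^2\lambda\delta\bar\delta,
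\end{equation}
where $h\in\OO^\times$ does not depend on $p$.

Finally we choose $k$. Changing $k$ is surgery on a meridian of $\beta$. The lifts of this meridian bound disjoint discs that miss the $\tilde\gamma_i$. Their intersections with the lifts of $\eta$ are given by \eqref{fox}, with a basis vector in place of $\varphi(w)$. The only nonzero one is an intersection $\kappa$ with $\tilde\eta$, up to a unit $\pm\zeta^at^{a'}$. So increasing $k$ by one changes $\nu$ by the fixed amount $\pm|\kappa|^2$, and changes nothing else in \eqref{theta}. We fix $k$ so that
\begin{equation}\label{sign}
\big(1+\nu(\omega_0)\big)\lambda(\omega_0)<0 .
\end{equation}

\emph{Step 3: a moving root.}
The function $\delta$ has a simple zero at $\omega_0$. As $p\to\infty$, the functions $\xi\mapsto\Theta_p(\omega_0e^{i\xi/p})$ therefore converge, locally uniformly on $\C$, to a real quadratic polynomial. Its constant term is $1+\nu(\omega_0)$, and its leading coefficient is a positive multiple of $\lambda(\omega_0)$. By \eqref{sign} it has a simple positive root.

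By Hurwitz's theorem the approximating functions have exactly one root near this one, counted with multiplicity. That root is real, because the functions are real on the real axis. Hence $\Delta_\chi(K(p,-p))$ has a simple root $\omega_p$ on the unit circle, with
\[ \omega_p\ne\omega_0,\qquad \omega_p\to\omega_0 . \]
In particular, any fixed nonzero polynomial is nonzero at $\omega_p$ for large $p$.

We claim that, for large $p$, the deck translates of $\chi$ are the only characters $\chi'$ for which $\Delta_{\chi'}(K(p,-p))$ vanishes at $\omega_p$. If $\chi'=0$, this polynomial is determined by $\Delta$. If $\chi'$ vanishes on no lift of $\gamma_1$, it is again independent of $p$. Every other $\chi'$ is a deck translate of $a\chi$ for some $a\in\{1,2,3,4\}$. Its polynomial is obtained from \eqref{theta} by $\zeta\mapsto\zeta^a$. After division by $p^2$ it converges uniformly near $\omega_0$ to the Galois conjugate of $h\lambda\delta\bar\delta$. For $a\ne1$ this limit is nonzero at $\omega_0$, since $-\zeta^{-al}\neq\omega_0$. This proves the claim.

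\emph{Step 4: hyperbolicity and knot Floer homology.}
Form a trivalent graph $\Gamma$ from $K(\infty,\infty)$ by joining the two arcs in each $B_i$ by a vertical edge. Its exterior is that of $K\cup B_1\cup B_2$, and the $c_i$ are meridians of the new edges. Kawauchi's theorem on almost identical imitations \cite{Kaw} provides a graph $\Gamma^*$ and a map $(S^3,\Gamma^*)\to(S^3,\Gamma)$ with the following properties.
\begin{itemize}
\item It is a diffeomorphism of regular neighbourhoods. It maps exterior to exterior, inducing homology isomorphisms in all regular covers.
\item After deleting any one edge it is homotopic to a diffeomorphism of pairs.
\item The exterior of $\Gamma^*$ is hyperbolic with totally geodesic boundary.
\end{itemize}
Transport $K$ and its sites to the neighbourhood of $\Gamma^*$, and call the result $K^*$. By the second property its sites are equivalent. By the first, $K^*(p,-p)$ has the same module $H_1(Y)$ and the same twisted polynomials as $K(p,-p)$.

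The exterior of $K^*\cup\gamma_1\cup\gamma_2$ is obtained from that of $\Gamma^*$ by gluing in pairs the four pairs of pants around the vertices. It is hyperbolic by Myers' gluing lemma \cite{My} and Thurston's hyperbolization theorem. By hyperbolic Dehn surgery, $K^*(p,-p)$ is hyperbolic for large $p$.

The genus of these knots is bounded, since $K^*$ has a Seifert surface missing the $\gamma_i$. Dowlin's spectral sequence \cite{Dow} bounds the dimension and the diagonal width of $\widehat{HFK}(\,\cdot\,;\Q)$ by those of reduced Khovanov homology, which does not depend on $p$. Also $\widehat{HFK}$ is nonzero in Maslov degree $0$. So only finitely many bigraded groups occur, and we restrict to an infinite set of $p$ giving the same one.

\emph{Step 5: independence.}
Choose large $p_1<p_2<\cdots$ from this set, and put $K_r=K^*(p_r,-p_r)$. By Step 3 we can arrange that $\omega_{p_r}$ is not a root of any $\Delta_{\chi'}(K_i)$ with $i<r$.

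Suppose that $n_1K_1\#\cdots\#n_rK_r$ is topologically slice with $n_r>0$, and take the metabolizer from (C2). Its intersection with the summand $H_1(Y(K_r))$ of the first copy of $K_r$ is invariant and isotropic, hence zero. So $\chi$ on this summand extends to a character that vanishes on the metabolizer.

Add the jumps at $\omega_{p_r}$ for this character. By (C3), the $K_i$ with $i<r$ contribute nothing. By Step 3, (C1) and (C3), each copy of $K_r$ contributes either $0$ or $j(K_r,\chi,\omega_{p_r})\ne0$, and the first copy contributes the latter. The total is nonzero, contradicting (C2).
\end{proof}

We turn to Theorem \ref{exchange}, and start with the properties of foams that we need \cite{RW,ETW,QR}. A tangle diagram has a bounded complex of webs. This is compatible with planar gluing and is invariant up to homotopy under Reidemeister moves. Closed webs give finitely generated free $R$-modules, and disjoint union gives tensor product. A circle can be removed at the cost of tensoring with $A$. We keep the basepoint on an outermost edge, so that all Reidemeister moves can be made away from it.

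Square and curly brackets raise the homological and quantum degrees, and we put
\[ \sigma=[2]\{-2n\},\qquad P[x,y]=\frac{P(x)-P(y)}{x-y}. \]
Let $O$ be the oriented resolution of a crossing and $E$ the resolution with a thick edge. The positive and negative crossings have the complexes
\[ O\{1-n\}\xrightarrow{\rm zip}E[1]\{-n\},\qquad E[-1]\{n\}\xrightarrow{\rm unzip}O\{n-1\}. \]
Let $x,x'$ be the dot operators at the two ends of one strand of the crossing. Zip and unzip compose in either order to $\pm(x'-x)$, with the same sign. Both are annihilated by $P[x,x']$: the two dots lie on the two thin facets adjacent to the thick facet, so they become distinct roots of $P$ in each term of the Robert-Wagner formula. Reversing the arrow of the crossing thus gives an odd operator $h$, commuting with all dots, such that
\begin{equation}\label{slide}
dh+hd=x'-x,\qquad h^2=0,\qquad hP[x,x']=0 .
\end{equation}

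Now let $x,y$ be the dots on the two arcs of $V$. The module $\operatorname{Hom}(V,Z)$ is free of rank one over $A$, generated by the saddle $S$ of degree $n-1$. With a suitable sign on the reverse saddle $S'$, we have
\[ S(x-y)=0,\qquad (x-y)S'=0,\qquad S'S=P[x,y]. \]
Put $T_0=Z$. For $p>0$ let $T_p$ be Krasner's complex
\[ V_0\xrightarrow{x-y}V_1\xrightarrow{P[x,y]}V_2\xrightarrow{x-y}\cdots\xrightarrow{x-y}V_{2p-1}\xrightarrow{S}\sigma^pZ, \]
where $V_{2a}=\sigma^aV\{1-n\}$ and $V_{2a+1}=\sigma^aV[1]\{-1-n\}$. We only need Krasner's theorem \cite{Kra} for $p=1$, and we check that it holds over $R$.

\begin{proposition}\label{local}
\begin{enumerate}
\item The complex of one positive full twist is homotopy equivalent to $T_1$.
\item The complex of any tangle with the same boundary as $Z$ is homotopy equivalent to a bounded complex of finite sums of shifts of $V$ and $Z$. For a tangle with two endpoints the same holds with a single arc. In particular $C_n(L)$ is represented by a bounded complex of free $A$-modules.
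\end{enumerate}
\end{proposition}

\begin{proof}
The identity of $E$ is a chain map from the negative crossing, shifted by $\sigma$, to the positive crossing. Gaussian elimination reduces its cone to two copies of $O$, joined by the difference of the dots on the two arcs. Part (2) follows by induction on the number of crossings, changing crossings until the diagram is descending.

Apply this map at one crossing of the full twist. After Reidemeister moves and \eqref{slide}, the complex of the twist becomes $V_0\xrightarrow{x-y}V_1\to\sigma Z$. For degree reasons the last map is $kS$ with $k\in\Z$. The closure that turns $Z$ into one circle turns the twist into an unknot, and its homology in degree $2$ is $A/kA$. Hence $k=\pm1$.
\end{proof}

Following \cite{L2}, define $F:T_p\to T_{p+1}$ to be the identity on each $V_a$ and $S'$ on $\sigma^pZ$. Define $G:\sigma T_p\to T_{p+1}$ to be the inclusion of the terms of degree at least $2$. These chain maps commute. Gaussian elimination gives
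\[ \operatorname{Cone}(G)\simeq\big(V_0\xrightarrow{x-y}V_1\big),\qquad \operatorname{Cone}(F)\simeq\sigma^pQ, \]
where
\[ Q=\big(Z[-1]\xrightarrow{S'}V_0\xrightarrow{x-y}V_1\xrightarrow{S}\sigma Z\big). \]
We write a product for vertical stacking, and $T^p$ for the complex of $p\in\Z$ full twists. We write $L[\Omega_1,\dots,\Omega_m]$ for the result of inserting complexes $\Omega_i$ at the sites of a diagram of $L$.

\begin{proposition}\label{eigen}
We have $VQ\simeq0$ and $T^pQ\simeq\sigma^pQ$ for all $p\in\Z$. If $L$ has a single site and it is nugatory, then $L[Q]$ is acyclic.
\end{proposition}

\begin{proof}
After removing circles, $VQ$ is $V$ tensored over $A$ with
\[ A\xrightarrow{P[x,y]}A[y]/P(y)\xrightarrow{x-y}A[y]/P(y)\xrightarrow{y\mapsto x}A, \]
up to signs and shifts. This complex of free $A$-modules is exact, since $P(y)=(y-x)P[x,y]$ with both factors monic. So $VQ\simeq0$, whence $T_1Q\simeq\sigma Q$. The statement for all $p$ follows because $T^{-1}T^1\simeq Z$.

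Thus $\sigma^pL[Q]$ is the cone of a map $C_n(L(p))\to C_n(L(p+1))$. If the site is nugatory, Dehn's lemma shows that all the $L(p)$ are isotopic. The homology of $\sigma^pL[Q]$ then lies in a bounded range of degrees independent of $p$, so it is zero.
\end{proof}

Suppose now that $L$ has two sites. Let $(C,d)$ be the complex of the diagram of $L(\infty,\infty)$, and let $x_i,y_i$ be the dots on the two arcs at site $i$. Let $T_\infty$ be the direct limit of the $T_p$ along $F$. Up to a shift,
\[ L[T_\infty,T_\infty]=C\otimes\Lambda[\theta_1,\theta_2]\otimes\Z[z_1,z_2], \]
with differential
\begin{equation}\label{stable}
\partial=d+\sum_{i=1}^2\big(\theta_i(x_i-y_i)+z_i\iota_iP[x_i,y_i]\big).
\end{equation}
Here $\iota_i=\partial/\partial\theta_i$, the Koszul sign rule applies, and $z_i$ is the map induced by $G$ at site $i$. The next proposition compares $z_1$ with $z_2$.

\begin{proposition}\label{sphere}
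Suppose that a sphere missing $L(\infty,\infty)$ separates the two arcs at site $1$. Then, for some $\epsilon\in\{0,1,-1\}$, the map $z_1-\epsilon z_2$ is null-homotopic on $L[T_\infty,T_\infty]$ by an $A[z_1,z_2]$-linear homotopy.
\end{proposition}

\begin{proof}
Formula \eqref{stable} makes sense for any diagram with four marked points. We first show that moving a marked point through a crossing does not change the complex. Drop the index $i$, and say that $x$ is replaced by $x'$, giving a differential $\partial'$. Put
\[ \Pi=\frac{P[x',y]-P[x,y]}{x'-x},\qquad \kappa=\theta+z\iota\Pi,\qquad \nu=\theta(x-y)+z\iota P[x,y], \]
and let $\nu'$ be $\nu$ with $x'$ in place of $x$. Then $\partial'-\partial=\nu'-\nu=(x'-x)\kappa$, and
\[ \nu\kappa+\kappa\nu'=z\big((x'-y)\Pi+P[x,y]\big)=zP[x,x']. \]
With $h$ as in \eqref{slide}, the map $\Phi=1+h\kappa$ is invertible because $h^2=0$. It commutes with the terms of \eqref{stable} from the other site, and
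\[ \partial\Phi-\Phi\partial'=(\partial-\partial')+(dh+hd)\kappa-h(\nu\kappa+\kappa\nu')=-zhP[x,x']=0. \]
So $\Phi$ is an $A[z_1,z_2]$-linear isomorphism. The point $y$ is moved in the same way, after changing the signs of $\theta$, $\iota$ and $z$.

The equivalences and homotopies for a Reidemeister move away from the marked points commute with their dots, so they extend to \eqref{stable}. We may therefore assume that the diagram is split along the given sphere. Then $C=C'\otimes_RC''$, and we name the factors so that the basepoint belongs to $C''$.

Let $R_0=\Z[a_1,\dots,a_{n-1}]$. On $C'\otimes_{R_0}C''$ the variable $a_n$ has two actions, $a'$ and $a''$. Since $P[x,y]$ does not involve $a_n$, formula \eqref{stable} defines an operator $\hat\partial$ with this larger module in place of $C$. Put $P_0=P-a_n$. Applied to a dot, $P_0$ gives $-a'$ on the first factor and $-a''$ on the second. Hence
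\[ \hat\partial^2=\sum_iz_i\big(P_0(x_i)-P_0(y_i)\big)=\pm(z_1-\epsilon z_2)(a'-a''), \]
where $\epsilon\in\{0,1,-1\}$ records the positions of $x_2$ and $y_2$.

A homogeneous $R$-basis of $C'$ identifies $C'\otimes_{R_0}C''$ with $C[v]$, where $v=a'-a''$. Expand $\hat\partial=\partial+v\partial_1+v^2\partial_2+\cdots$. The coefficients are $A[z_1,z_2]$-linear, because $A$ acts through $C''$. The coefficient of $v$ in the last display gives $\partial\partial_1+\partial_1\partial=\pm(z_1-\epsilon z_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exchange}]
Replacing $L$ by $L(p,q)$, it is enough to compare $L(1,0)$ with $L(0,1)$. Set
\[ M=\bigoplus_{p,q\geq0}M_{p,q},\qquad M_{p,q}=L[T_p,T_q]. \]
This is a complex of modules over $A[F_1,G_1,F_2,G_2]$, where subscripts indicate the site. Each $G_i$ has homological degree $2$ and quantum degree $-2n$.

We claim that the commuting square formed by $F_i$ and $G_j$, starting at any $M_{p,q}$, has acyclic total complex. If $i=j$, this holds because $G$ is termwise split injective and $F$ induces the identity on its cokernel $V_0\to V_1$. If $i\ne j$, the total complex is equivalent to a shift of the complex with $Q$ at site $i$ and $V_0\to V_1$ at site $j$. Cutting site $j$ makes site $i$ nugatory, so Proposition \ref{eigen} proves the claim.

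Put $f=F_1F_2$ and $g=G_1G_2$. The square formed by $f^k$ and $g^k$ is tiled by the squares just considered, so it too has acyclic total complex. Taking the direct limit over $k$, we find that $M_{p,q}$ is quasi-isomorphic over $A$ to the homotopy fibre of the difference of the localization maps
\begin{equation}\label{cech}
M[f^{-1}]_{p,q}\oplus M[g^{-1}]_{p,q}\longrightarrow M[(fg)^{-1}]_{p,q}.
\end{equation}
Here $M[f^{-1}]=L[T_\infty,T_\infty][F_1^{\pm1},F_2^{\pm1}]$ with $z_i=G_i/F_i$. The complex $M[(fg)^{-1}]$ is obtained from this one by inverting $z_1$ and $z_2$.

By Dehn's lemma, once site $2$ is cut the curve $c_1$ bounds a disc outside $B_1$ that misses the link. Together with the equatorial disc of $B_1$, it forms a sphere as in Proposition \ref{sphere}. So $z_1-\epsilon z_2$ is null-homotopic on $M[(fg)^{-1}]$. If $\epsilon=0$ this complex is contractible, since $z_1$ is invertible. We may therefore assume that $\epsilon=\pm1$.

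Map \eqref{cech} for $(p,q)=(1,0)$ to \eqref{cech} for $(p,q)=(0,1)$. Use $F_2/F_1$ on the first summand and on the target, and use $\epsilon G_2/G_1$ on the second summand. These are isomorphisms preserving both gradings. They commute with \eqref{cech} up to homotopy, because
\[ \frac{F_2}{F_1}-\epsilon\frac{G_2}{G_1}=\frac{F_2}{G_1}(z_1-\epsilon z_2). \]
So the two homotopy fibres are isomorphic, and $M_{1,0}\cong M_{0,1}$ in the derived category of graded $A$-modules. By Proposition \ref{local} these complexes represent $C_n(L(1,0))$ and $C_n(L(0,1))$, and they are homotopy equivalent to bounded complexes of free modules. Hence they are homotopy equivalent.
\end{proof}

\section{Extension of results}

For any number of sites we can determine exactly which changes of twisting always preserve the homology. The answer depends neither on $n$ nor on the coefficients.

\begin{theorem}\label{periods}
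Let $L$ be a link with $m$ twist sites, and let $v\in\Z^m$. The following are equivalent.
\begin{enumerate}
\item The $v_i$ sum to zero over each equivalence class of non-nugatory sites.
\item $C_n(L(p+v))\simeq C_n(L(p))$ for all $p\in\Z^m$ and all $n\geq2$.
\item For some $n\ge2$ and some field, $L(p+v)$ and $L(p)$ have the same bigraded unreduced $sl(n)$ homology for all $p\in\Z^m$.
\end{enumerate}
\end{theorem}

Fix $n$ and a field. From now on $H$ denotes homology over this field with all $a_i$ set to zero. It is finite dimensional for the complexes below. In particular, if $H(\Omega)\neq0$, then the cone of any map between two different shifts of $\Omega$ has nonzero homology.

\begin{proposition}\label{nonzero}
If no site of $L$ is nugatory, then $H(L[Q,\dots,Q])\ne0$.
\end{proposition}

\begin{proof}
Inside a site, take a thin untwisted annulus with core $\gamma_i$. Plumb to it a small unknotted annulus with $r\geq0$ full twists. Let $W_r$ be the union of $Z$ with the boundary of this surface. Thus $W_r$ comes from $W_0$ by $r$ twists at a new site, and we take them to be positive. Let $L_r$ be the link with $W_r$ at every site. We first show that
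\begin{equation}\label{growth}
\dim H(C_n(L_r))\geq \mathrm{const}\cdot r^m
\end{equation}
for a positive constant.

By universal coefficients we may work over $\C$. The deformation with $P=x^2(x-1)\cdots(x-n+2)$ has dimension at most that of the $sl(n)$ homology, and it contains Khovanov homology as a summand \cite{RoW}. So we may take $n=2$. For a link with $l$ components, \cite[Theorem 1.1]{Xie} gives $\dim KHI\leq2^{l-1}\dim Kh$, where $KHI$ is instanton knot homology.

Cut the exterior of $L\cup\bigcup\gamma_i$ along the twice-punctured discs bounded by the $\gamma_i$. The result has fundamental group $\pi$. An essential simple curve in one of these pairs of pants is a meridian of $L$ or a copy of $c_i$, and so is nontrivial in $\pi$. The pairs of pants are therefore incompressible, and $\pi$ injects into the group of the link. Hence no $\gamma_i$ is a split unknot. Khovanov homology is multiplicative under split union, so in proving \eqref{growth} we may assume that $L\cup\bigcup\gamma_i$ is non-split and that $m>0$.

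Each $\gamma_i$ has linking number zero with $L$. Choose a taut Seifert surface for $L$ in the complement of the $\gamma_i$, and add the untwisted annuli to obtain a surface $\Sigma$. Its sutured complement is the link exterior cut along the taut surface, with two longitudinal sutures on each torus $\partial N(\gamma_i)$. This sutured manifold is taut, because the exterior is irreducible and those longitudes are nontrivial.

Plumbing the twisted annuli to $\Sigma$ gives a Seifert surface for $L_r$. Decompose the exterior of $L_r$ along this surface, and then along the $m$ discs complementary to the plumbing squares \cite{Gab}. We obtain the complement of $\Sigma$, together with $m$ solid tori, each with two sutures winding $r$ times. Sutured instanton homology passes to a direct summand under these decompositions, is multiplicative under disjoint union, and is nonzero for taut balanced manifolds \cite[Section 7]{KM}. Each solid torus contributes dimension $r$ \cite{Li}. So $\dim KHI(L_r)\geq r^m$, which proves \eqref{growth}.

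Let $\Omega$ be the complex of $W_0$ with $Q$ at its new site. By Proposition \ref{eigen}, $\sigma^r\Omega$ is the cone of a map from the complex of $W_r$ to that of $W_{r+1}$. So the complex of $W_r$ is an iterated extension of that of $W_0$ and $r$ shifts of $\Omega$. If $H(L[\Omega,\dots,\Omega])$ were zero, expanding at all sites would give $\dim H(C_n(L_r))=O(r^{m-1})$. By \eqref{growth} it is nonzero.

It remains to replace $\Omega$ by $Q$, one site at a time. For every $r$, the tangle $W_rV$ is $V$ with a split unknot. So each $\sigma^r\Omega V$ is equivalent to a complex in degrees $-1$ and $0$, which forces $\Omega V\simeq0$. Hence $\Omega T_1\simeq\sigma\Omega$, and $\Omega Q$ is the cone of a map $\Omega\to\sigma\Omega$. Replacing $\Omega$ by $\Omega Q$ therefore leaves the homology nonzero. By Propositions \ref{local}(2) and \ref{eigen}, $\Omega Q$ is an iterated extension of shifts of $Q$. So the homology is still nonzero with $Q$ in its place.
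\end{proof}

\begin{proof}[Proof of Theorem \ref{periods}]
The lattice in (1) is generated by the basis vectors at nugatory sites and the differences of basis vectors at equivalent sites. Twisting at a nugatory site is an isotopy. Filling the other balls with twists replaces $\pi$ by a quotient, so two equivalent sites stay equivalent. Thus (1) implies (2) by Theorem \ref{exchange}. Clearly (2) implies (3).

Assume (3). For $I\subset\{1,\dots,m\}$ write $v(I)=\sum_{i\in I}v_i$. Call $I$ \emph{closed} if, after cutting the sites in $I$, none of the remaining sites is nugatory. Let $L_I$ be the cut link.

Form a complex $E_I(p)$ by inserting $T^{p_i}\operatorname{Cone}(G)$ at each site in $I$ and $T^{p_i}Q$ at each other site. It is the total complex of a cube whose vertices are the $C_n(L(p+e))$ for $e\in\{0,1\}^m$, with shifts independent of $p$. By (3), the homology of $E_I(kv)$ lies in a bounded range of homological degrees as $k$ varies.

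On the other hand $T^{p_i}V\simeq V$. So $E_I(kv)$ is obtained from
\[ \sigma^{k\,v(I^c)}L_I[Q,\dots,Q] \]
by taking $|I|$ successive cones, each between two different quantum shifts of one complex. If $I$ is closed, its homology is nonzero by Proposition \ref{nonzero}. This homology lies within a bounded distance of degree $2k\,v(I^c)$. Hence $v(I^c)=0$ for every closed set $I$.

The sets $I_0=\{j:N_j=1\}$ and $I_i=\{j:N_j\subset N_i\}$ are closed, so $v(I_i\setminus I_0)=0$. If $N_i\ne1$, then $I_i\setminus I_0$ consists of the class of $i$ together with classes whose subgroups are nontrivial and strictly smaller. Induction on the inclusion order gives (1).
\end{proof}

Theorem \ref{periods} describes all periods of the family $L(p)$. It does not classify coincidences that occur only for special values of $p$.

\end{document}
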